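# Tame uniform extensions with cyclic fixed points: a short proof of a theorem of Hajir and Maire

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K/k$ be a cyclic extension of number fields of prime degree $\ell\mid p-1$, with group $\langle\sigma\rangle$. Hajir and Maire constructed tame pro-$p$ Galois groups over $K$ whose Frattini quotients have arbitrarily many independent $\sigma$-fixed points, and which nevertheless have no uniform quotient satisfying a mixing condition and a ramification condition. We give a short proof of their theorem, and we obtain more: $\sigma$ acts trivially on every uniform quotient on which it acts. In particular the ramification condition is superfluous.

## 1. Introduction

### 1.1. Background

Let $p$ be an odd prime. A finitely generated pro-$p$ group $\Gamma$ is *uniform* if it is torsion-free and $[\Gamma,\Gamma]\subset\Gamma^p$. The tame Fontaine–Mazur conjecture [FM, Conjecture 5a] predicts that no non-trivial uniform group is the Galois group of a finitely and tamely ramified extension of a number field.

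Boston [B1, B2] proved cases of the conjecture using an automorphism $\sigma$ of order prime to $p$. When $\sigma$ has prime order and no non-trivial fixed point, the group is nilpotent, and class field theory then makes it finite. Hajir and Maire [HM] extended the method to situations where tame ramification creates many fixed points. Their proof relies on:

- generators of a uniform group adapted to $\sigma$;
- a cohomological estimate for Minkowski units, following Ozaki [O];
- the theorem of Gras and Munnier [GM], together with avoidance lemmas in a governing field.

We know of no other proof. For a survey of the subject see [APRT], for later work on Minkowski units see [BLM], and for a different approach to excluding uniform quotients see [F].

### 1.2. A sample result

The quadratic case of our result reads as follows.

**Theorem.** *Let $K/k$ be quadratic, with the class number of $k$ prime to $p$. Let $K^H$ be the Hilbert $p$-class field of $K$, let $d$ be the $p$-rank of the class group of $K$, and let $s\ge1$. Let $T$ be a finite set of at least $d[K^H:K]+s(d+1)$ primes of $k$ that split completely in $K^H/k$. Then there are infinitely many sets $S'$ of $s$ primes of $k$, prime to $p$, for which the maximal pro-$p$ extension of $K$ unramified outside $S'$ and split at $T$ has the following properties:*

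1. *the Frattini quotient of its Galois group has $s$ independent fixed points;*
2. *each of its uniform subextensions that is Galois over $k$ comes from $k$ by base change.*

## 2. Presentation of results

### 2.1. Notation and definitions

Throughout, $K/k$ is cyclic of prime degree $\ell\mid p-1$, with group $\Delta=\langle\sigma\rangle$. The sets $S$ and $T$ are finite disjoint sets of prime ideals of $k$, and no prime of $S$ divides $p$. The same letters denote the primes above them in an extension.

Let $K_S^T$ be the maximal pro-$p$ extension of $K$ unramified outside $S$ and completely split at $T$, and let $G_S^T=\mathrm{Gal}(K_S^T/K)$. We omit $T$ when it is empty. We lift $\sigma$ to any element of order $\ell$ of $\mathrm{Gal}(K_S^T/k)$ and let it act by conjugation. For a pro-$p$ group $G$, write $\Phi(G)$ for the Frattini subgroup and $G^{p,\mathrm{el}}=G/\Phi(G)$. Generation is always topological.

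A *$\sigma$-uniform* quotient of $G_S^T$ is a uniform quotient $\Gamma=\mathrm{Gal}(E/K)$ with $E/k$ Galois. Let $\Gamma_\sigma$ be the normal closure of its fixed points. Following [HM], the action is *fixed-point-mixing modulo Frattini* (FPMF) if $\Gamma/\Gamma_\sigma$ acts non-trivially on $\Gamma_\sigma^{p,\mathrm{el}}$. The group $\Gamma_\sigma$ is *supported at* a set of primes if it is generated by the inertia groups above them.

Put $m(2)=1$, $m(3)=2$, and for $\ell\geq5$
$$m(\ell)=1+\big\lceil 2^{\ell-1}\log_2(\ell-1)-\log_2\big((\ell-1)(\ell-2)\big)\big\rceil .$$
Let $L=K_S^{(m(\ell))}$ be the fixed field of the $m(\ell)$-th derived subgroup of $G_S$. It is Galois over $k$, and finite by class field theory. Put
$$\mathcal G=\mathrm{Gal}(L/k),\qquad d=\dim_{\mathbb F_p}G_S^{p,\mathrm{el}}\le\log_p[L:K].$$

### 2.2. The main theorem

**Theorem A.** *Assume that $\sigma$ has no non-trivial fixed point on $G_S^{ab}$, and let $s\in\mathbb N$. Assume that $T$ splits completely in $L/K$, and that at least*
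$$d\,[L:K]+s(d+1)\tag{1}$$
*primes of $T$ split completely in $L/k$. Then there are pairwise disjoint sets $\mathcal S_1,\dots,\mathcal S_s$ of primes of $k$, each of positive density, such that the following holds. For every $S'=\{\mathfrak p_1,\dots,\mathfrak p_s\}$ with $\mathfrak p_i\in\mathcal S_i$, and with $\Sigma=S\cup S'$:*

*(i) $(G_\Sigma^T)^{p,\mathrm{el}}\simeq G_S^{p,\mathrm{el}}\oplus\mathbb F_p^s$ as $\Delta$-modules, and the space of fixed points has dimension $s$;*

*(ii) $\sigma$ acts trivially on every $\sigma$-uniform quotient of $G_\Sigma^T$.*

The main theorem of Hajir and Maire, [HM, Theorem B], assumes that $T$ splits completely in $L/k$ and that $|T|$ is large in terms of $[L:K]$, $s$ and $|S|$. It gives the $s$ fixed points of (i), and it excludes the $\sigma$-uniform images that are FPMF and have $\Gamma_\sigma$ supported at $S'$. Theorem A contains this statement, since (1) is bounded in terms of $[L:K]$ and $s$, and a trivial action is never FPMF.

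In §7 we deduce the quadratic version [HM, Theorem A], and we show that the explicit bound on $|T|$ in [HM, §9] may be used in place of (1). We do not revisit the application to cyclotomic towers.

### 2.3. Strategy of the proof and outline

From [HM] we keep the idea of choosing primes, by means of a free $\mathbb F_p[\mathcal G]$-module of Kummer radicals, so that $\mathcal G$ acts trivially on their inertia modulo Frattini. The simplifications are these.

- *Uniform groups* (Part I). We use only the fact that $x\mapsto x^p$ is a bijection from $\Gamma$ to $\Phi(\Gamma)$.
- *The free module* (Part II, §4). The radicals need not be units, and freeness can be read off from their valuations at $T$. A few lines of linear algebra thus replace the cohomology of [HM, §6]. The radicals are local $p$-th powers at $S$ by construction, so no avoidance argument is needed.
- *The primes* (Part II, §5). Each required relation on inertia is the product formula applied to one radical.
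- *The conclusion* (Part III). A Frattini argument shows that the fixed points form an open subgroup. This replaces both the mixing condition and the support condition.

Class field theory (as in [T]), Kummer theory and the Chebotarev density theorem are used freely. No result of [HM] is used.

# Part I. Uniform groups and fixed points

## 3. Coprime action

In this section $\sigma$ is a continuous automorphism with $\sigma^\ell=1$. We quote two classical results.

**Theorem 3.1** (Higman [H], Kreknin–Kostrikin; see [RZ, Corollary 4.6.10]). *A finite $p$-group on which $\sigma$ has no non-trivial fixed point has nilpotency class at most $n(\ell)$, where $n(2)=1$, $n(3)=2$, and $n(\ell)=\big((\ell-1)^{2^{\ell-1}-1}-1\big)/(\ell-2)$ for $\ell\ge5$.*

Since $2^{m(\ell)}>n(\ell)$, such a group has derived length at most $m(\ell)$. This is the origin of the integer $m(\ell)$ in [HM].

**Theorem 3.2** ([DDMS, Lemma 4.10]). *If $\Gamma$ is uniform, then $x\mapsto x^p$ is a bijection from $\Gamma$ onto $\Phi(\Gamma)$.*

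The next two lemmas are standard.

**Lemma 3.3.** *Let $\sigma$ act on a pro-$p$ group, and let $B$ be an open normal $\sigma$-stable subgroup. Then every $\sigma$-stable coset of $B$ contains a fixed point.*

*Proof.* Modulo any open normal $\sigma$-stable subgroup $B'\subset B$, the coset has $p$-power cardinality. Orbits have size $1$ or $\ell\ne p$, so there is a fixed point modulo $B'$. Conclude by compactness. ∎

**Lemma 3.4.** *Let $\sigma$ act on a uniform group $\Gamma$, and let $C$ be the subgroup of fixed points.*

*(a) Elements of $C$ whose classes span the fixed space of $\Gamma^{p,\mathrm{el}}$ generate $C$.*

*(b) If $C$ is open, then $C=\Gamma$.*

*Proof.* If $x^p\in C$ then $\sigma(x)^p=x^p$, so $x\in C$ by Theorem 3.2. This gives (b). Since every element of $\Phi(\Gamma)$ is a $p$-th power, it also gives $C\cap\Phi(\Gamma)\subset\Phi(C)$. The elements in (a) generate $C$ modulo $C\cap\Phi(\Gamma)$, hence modulo $\Phi(C)$, hence they generate $C$. ∎

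# Part II. Arithmetic results

In this part $T$ splits completely in $L/K$. For $F=k$ or $L$, consider the finite-dimensional $\mathbb F_p$-space
$$V(F)=\{\alpha\in F^\times:\ p\mid v(\alpha)\text{ for all finite }v\notin T\}/F^{\times p}.$$
Let $V_S\subset V(L)$ be the $\mathcal G$-submodule of classes that are local $p$-th powers at all primes above $S$.

## 4. A free module of radicals

**Lemma 4.1.** *If $t$ primes of $T$ split completely in $L/k$, then $V_S$ contains a free $\mathbb F_p[\mathcal G]$-module of rank at least $t-d[L:K]$.*

*Proof.* Let $\mathfrak m$ be the product of the primes of $L$ above $S$, and let $\mathrm{Cl}_{\mathfrak m}$ be the ray class group. Then $\mathrm{Cl}_{\mathfrak m}/p$ is a quotient of $\mathrm{Gal}(K_S/L)$, which has index $[L:K]$ in the $d$-generated group $G_S$. By Schreier's bound, $\dim \mathrm{Cl}_{\mathfrak m}/p\le d[L:K]$.

Choose primes $\mathfrak Q_1,\dots,\mathfrak Q_t$ of $L$, one above each of the $t$ given primes. Their classes define a linear map $\mathbb F_p^t\to\mathrm{Cl}_{\mathfrak m}/p$, whose kernel $W$ has dimension at least $t-d[L:K]$. For $w$ in a basis of $W$, lift the coordinates to $\mathbb Z$ and write
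$$\prod_j\mathfrak Q_j^{w_j}=(\alpha_w)\,\mathfrak b^p,\qquad\alpha_w\equiv1\pmod{\mathfrak m}.$$
Then $\alpha_w\in V_S$ by Hensel's lemma. The $\mathcal G$-equivariant map
$$V_S\to\mathbb F_p[\mathcal G]^t,\qquad\alpha\mapsto\Big(\sum_{g\in\mathcal G}v_{g\mathfrak Q_j}(\alpha)\,g\Big)_j$$
sends $\alpha_w$ to $w\in\mathbb F_p^t\subset\mathbb F_p[\mathcal G]^t$. Independent vectors of $\mathbb F_p^t$ remain independent over $\mathbb F_p[\mathcal G]$. Hence the $\alpha_w$ are independent over $\mathbb F_p[\mathcal G]$. ∎

## 5. Inertia with trivial Galois action

Formula (2) below is a variant of the choice of Frobenius in [HM, §7.2]. Realizing a map to a group ring by an auxiliary prime is a device familiar from the work of Thaine and Rubin (see [R]). The last step of the proof reproves an easy case of the Gras–Munnier criterion.

**Proposition 5.1.** *Suppose that $V_S$ contains a free $\mathbb F_p[\mathcal G]$-module $M$ of rank $s(d+1)$. Then there are pairwise disjoint sets $\mathcal S_1,\dots,\mathcal S_s$ of positive density, consisting of primes of $k$ outside $S\cup T$ and prime to $p$, with the following property.*

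*Let $\mathfrak p_i\in\mathcal S_i$, $S'=\{\mathfrak p_1,\dots,\mathfrak p_s\}$ and $\Sigma=S\cup S'$. Put $G=G_\Sigma^T$ and $H=\mathrm{Gal}(K_\Sigma^T/L)$. Then there are $\tau_1,\dots,\tau_s\in H$, with $\tau_i$ generating an inertia group of $G$ above $\mathfrak p_i$, such that:*

*(a) the class of each $\tau_i$ in $H^{p,\mathrm{el}}$ is fixed by $\mathcal G$;*

*(b) the classes of the $\tau_i$ in $G^{p,\mathrm{el}}$ are linearly independent.*

*Proof.* **The sets $\mathcal S_i$.** Choose generators $g_0,\dots,g_d$ of $\mathcal G$ with $g_0\neq1$. Choose a basis $(\alpha_{ij})$ of $M$, with $1\le i\le s$ and $0\le j\le d$. The elements $g^{-1}\alpha_{ij}$ form an $\mathbb F_p$-basis of $M$, so we may define linear forms $\lambda_1,\dots,\lambda_s$ on $M$ by
$$\sum_{g\in\mathcal G}\lambda_i(g^{-1}\alpha_{i'j})\,g=\begin{cases}g_j-1&\text{if }i'=i,\\0&\text{otherwise.}\end{cases}\tag{2}$$
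The coefficients on the right sum to zero. So $\lambda_i$ kills the norms of the $\alpha_{i'j}$, and these span $M^{\mathcal G}=M\cap V(L)^{\mathcal G}$. We can therefore extend $\lambda_i$ to a linear form on $V(L)$ that vanishes on $V(L)^{\mathcal G}$.

The field $\Omega=L\big(\mu_p,\sqrt[p]{V(L)}\big)$ is finite and Galois over $k$. Fix a generator $\zeta$ of $\mu_p$. As $[L(\mu_p):L]$ is prime to $p$, Kummer theory gives $\varphi_i\in\mathrm{Gal}(\Omega/L(\mu_p))$ with
$$\varphi_i(\sqrt[p]\alpha)=\zeta^{\lambda_i(\alpha)}\sqrt[p]\alpha\qquad(\alpha\in V(L)).$$
Let $\mathcal S_i$ consist of the primes of $k$ outside $S\cup T$, prime to $p$ and unramified in $\Omega$, whose Frobenius class in $\mathrm{Gal}(\Omega/k)$ contains $\varphi_i$. It has positive density by Chebotarev's theorem.

The $p$-th roots of the conjugates of $\alpha_{i0}$ generate over $L(\mu_p)$ a Galois extension of $k$. By (2), $\varphi_{i'}$ acts non-trivially on it exactly when $i'=i$. Hence the sets $\mathcal S_i$ are pairwise disjoint.

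Now let $\mathfrak p_i\in\mathcal S_i$; it splits completely in $L(\mu_p)$. Choose a prime of $\Omega$ above it with Frobenius $\varphi_i$, and let $\mathfrak P_i$ be the prime of $L$ below that prime. In $L_{\mathfrak P_i}=k_{\mathfrak p_i}$, each element of $V(L)$ is a unit modulo $p$-th powers. The action of Frobenius on $p$-th roots identifies the local units modulo $p$-th powers with $\mu_p$. If the unit $u_i$ corresponds to $\zeta$, then
$$\alpha\equiv u_i^{\lambda_i(\alpha)}\pmod{L_{\mathfrak P_i}^{\times p}}\qquad(\alpha\in V(L)).\tag{3}$$

An inertia group of $G$ above $\mathfrak P_i$ is procyclic, by tameness. It lies in $H$, because $L/K$ is unramified there. Let $\tau_i$ be a generator.

**Proof of (a).** Write $H^{p,\mathrm{el}}$ additively, and let $\mathrm{rec}_v:L_v^\times\to H^{p,\mathrm{el}}$ be the local reciprocity maps. The element $\theta_i=\mathrm{rec}_{\mathfrak P_i}(u_i)$ spans the same subspace as the class of $\tau_i$.

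Let $\alpha\in V_S$. Then $\mathrm{rec}_v(\alpha)=0$ for every $v$ not above $S'$:

- above $S$, because $\alpha$ is a local $p$-th power;
- above $T$ and at infinity, because $v$ splits completely;
- elsewhere, because $v$ is unramified and $p\mid v(\alpha)$.

The primes above $S'$ are the distinct primes $g\mathfrak P_i$. By (3),
$$\mathrm{rec}_{g\mathfrak P_i}(\alpha)=g\cdot\mathrm{rec}_{\mathfrak P_i}(g^{-1}\alpha)=\lambda_i(g^{-1}\alpha)\,g\theta_i .$$
The product formula therefore reads
$$\sum_{i=1}^s\sum_{g\in\mathcal G}\lambda_i(g^{-1}\alpha)\,g\theta_i=0 .$$
For $\alpha=\alpha_{ij}$ this is $(g_j-1)\theta_i=0$, by (2). Since the $g_j$ generate $\mathcal G$, (a) follows.

**Proof of (b).** Let $k'$ be the maximal elementary abelian $p$-extension of $k$ unramified outside $S'$ and split at $T$. If $J$ denotes the idèle group of $k$, then
$$\mathrm{Gal}(k'/k)\simeq J\Big/k^\times J^p\prod_{v\in T}k_v^\times\prod_{v\notin S'\cup T,\ v\nmid\infty}\mathcal O_v^\times .$$
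Suppose that the idèle with component $u_i^{a_i}$ at each $\mathfrak p_i$, and $1$ elsewhere, is trivial in this quotient. Its factor $\alpha\in k^\times$ then defines an element of $V(k)$ that is congruent to $u_i^{a_i}$ modulo $p$-th powers at each $\mathfrak p_i$. The image of $\alpha$ in $V(L)$ is $\mathcal G$-invariant, so (3) gives $a_i=\lambda_i(\alpha)=0$ in $\mathbb F_p$.

Thus the inertia groups of the $\mathfrak p_i$ in $\mathrm{Gal}(k'/k)$ are $s$ independent lines. We have $k'\subset K_\Sigma^T$, and $\mathfrak p_i$ is unramified in $K/k$. So the restriction map $G\to\mathrm{Gal}(k'/k)$ sends $\tau_i$ to a generator of the $i$-th line. This proves (b). ∎

# Part III. Proof of the main results

## 6. Proof of Theorem A

By Lemma 4.1 and the bound (1), Proposition 5.1 applies. This is the only use of (1). We keep the notation of that proposition.

**(i)** Since $K_S^{(1)}\subset L\subset K_S^T$, we have $(G_S^T)^{p,\mathrm{el}}=G_S^{p,\mathrm{el}}$. The kernel of $G^{p,\mathrm{el}}\twoheadrightarrow(G_S^T)^{p,\mathrm{el}}$ is generated by the inertia groups above $S'$, that is, by the conjugates of the $\tau_i$ under $\mathrm{Gal}(K_\Sigma^T/k)$. As $\Phi(H)\subset\Phi(G)$, Proposition 5.1 shows that this kernel is a trivial $\Delta$-module with basis $\tau_1,\dots,\tau_s$. Semisimplicity gives the decomposition in (i).

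By the hypothesis on $G_S^{ab}$ and Lemma 3.3, $G_S^{p,\mathrm{el}}$ has no non-zero fixed point. Hence the $\tau_i$ form a basis of the fixed space of $G^{p,\mathrm{el}}$.

**(ii)** Let $\Gamma=\mathrm{Gal}(E/K)$ be a $\sigma$-uniform quotient of $G$, and let $C$ be its subgroup of fixed points. Let $U=\mathrm{Gal}(E/E\cap L)$ be the image of $H$, an open subgroup of $\Gamma$. We show that $C=U$.

We still write $\tau_i$ for the image of $\tau_i$ in $U$. By Proposition 5.1(a), the coset $\tau_i\Phi(U)$ is stable under conjugation by $\mathrm{Gal}(E/k)$. By Lemma 3.3 it contains an element $x_i\in C$. The $x_i$ and the $\tau_i$ have the same classes in $\Gamma^{p,\mathrm{el}}$, and these classes span the fixed space, by (i) and semisimplicity. So the $x_i$ generate $C$, by Lemma 3.4(a). It follows that $C\subset U$ and
$$D:=C\,\Phi(U)=\langle\tau_1,\dots,\tau_s\rangle\,\Phi(U).$$
The second expression shows that the open subgroup $D$ is normal in $\mathrm{Gal}(E/k)$. Let $F$ be its fixed field.

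- Since $D$ contains the $\tau_i$ and their conjugates, $F/K$ is unramified above $S'$. Hence $F\subset K_S$.
- Since $D$ contains $C$, Lemma 3.3 shows that $\sigma$ has no non-trivial fixed point on $\mathrm{Gal}(F/K)=\Gamma/D$. By Theorem 3.1, this group has derived length at most $m(\ell)$.

Therefore $F\subset L$, which means that $U\subset D=C\,\Phi(U)$. Hence $U=C$. In particular $C$ is open, and $C=\Gamma$ by Lemma 3.4(b). ∎

## 7. Applications and complements

### 7.1. Descent to $k$

**Corollary 7.1.** *In Theorem A, let $\Gamma=\mathrm{Gal}(E/K)$ be a $\sigma$-uniform quotient of $G_\Sigma^T$. Then $\dim\Gamma\le s$, and $E=E_0K$ for a Galois extension $E_0/k$ with group $\Gamma$, unramified outside $\Sigma$ and split at $T$.*

*Proof.* As $\sigma$ acts trivially, the $\tau_i$ span $\Gamma^{p,\mathrm{el}}$, and $\mathrm{Gal}(E/k)=\Gamma\times\langle\sigma\rangle$. Take $E_0=E^\sigma$. The ramification indices of $E_0/k$ outside $\Sigma$, and its local degrees at $T$, are powers of $p$ dividing $\ell$. So they equal $1$. ∎

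### 7.2. When $\sigma$ has order 2

Take $\ell=2$ and $S=\emptyset$, so that $L=K^H$. Suppose that $p$ does not divide the class number of $k$. The square of a $\sigma$-fixed element of the $p$-class group of $K$ comes from $k$, so that element is trivial. Theorem A therefore applies, and with Corollary 7.1 it gives the theorem of §1.2.

It also gives [HM, Theorem A], without the hypothesis made there that the $T$-split $p$-class group of $K^H$ is trivial. Here the size of $T$ is measured by its primes that split completely over $k$, as in the theorem of [HM, §6] to which that statement refers for its precise meaning.

### 7.3. The explicit bound of Hajir and Maire

The bound on $|T|$ in [HM, §9] takes the archimedean places into account, and it can be smaller than (1) when $[k:\mathbb Q]$ is large. We cover this range by a condensed form of the count of Ozaki and Hajir–Maire. Nothing above depends on this subsection.

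Put $n=|\mathcal G|$, $P=\mathrm{Gal}(L/K)$, $\delta=\dim\mu_p(L)$ and $h=\dim H^2(P,\mu_p(L))$. Let $r_F$ be the number of archimedean places of $F$, and set
$$b=r_k+|S|+\delta+d+h,\qquad A_0=(n-1)b-(r_L-1+\delta).$$

**Proposition 7.2.** *If all primes of $T$ split completely in $L/k$, then Theorem A holds with (1) replaced by $A_0+n|S|+s(d+1)$.*

The constant $A$ of [HM, §6] is obtained from $A_0$ by replacing the term $|S|$ in $b$ with a quantity that is at least $n|S|$. So $A\ge A_0$. Since $n\geq d+1$, for $s\ge1$ their condition $|T|\ge A+sn(n|S|+1)$ implies ours.

*Proof.* It suffices to find a free submodule of $V_S$ of rank at least $|T|-A_0-n|S|$. Let $\mathcal E\subset V(L)$ be the group of $T$-units of $L$ modulo $p$-th powers. By Dirichlet's theorem, $\dim\mathcal E=n|T|+r_L-1+\delta$. Put $a=|T|+b$.

We claim that each character of $\Delta$ occurs at most $a$ times in $\mathcal E^P$. Kummer theory and inflation–restriction give an exact sequence
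$$K^\times/K^{\times p}\to(L^\times/L^{\times p})^P\to H^2(P,\mu_p(L)).$$
So the classes coming from $K^\times$ form a submodule of codimension at most $h$ in $\mathcal E^P$. As $L/K$ is unramified outside $S$, they come from the module of classes in $K^\times/K^{\times p}$ whose valuations outside $S\cup T$ are divisible by $p$.

That module contains the $(S\cup T)$-units of $K$ modulo $p$-th powers. The quotient is the $p$-torsion of the $(S\cup T)$-class group of $K$, which has dimension at most $d$. The logarithmic embedding realizes these units, modulo torsion, as a lattice in a subspace of a real permutation representation of $\Delta$ with $r_k+|S|+|T|$ orbits. Each orbit contributes each character at most once. Since $\ell\mid p-1$, multiplicities are preserved by reduction modulo $p$. Torsion contributes at most $\delta$. This proves the claim.

Consequently $\mathcal E^P$ embeds in $\mathbb F_p[\Delta]^a\simeq(\mathbb F_p[\mathcal G]^a)^P$. Since $\mathbb F_p[\mathcal G]$ is self-injective, the embedding extends to a $\mathcal G$-map $\mathcal E\to\mathbb F_p[\mathcal G]^a$. This map is injective, because a non-zero kernel would contain a non-zero vector fixed by the $p$-group $P$.

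Each prime of $L$ above $S$ imposes at most one linear condition on $\mathcal E$, so $\mathcal E\cap V_S$ has codimension at most $n|S|$ in $\mathcal E$. Its image therefore meets the subspace $\mathbb F_p^a\subset\mathbb F_p[\mathcal G]^a$ in dimension at least
$$\dim\mathcal E-n|S|-(n-1)a=|T|-A_0-n|S| .$$
As in Lemma 4.1, a basis of this intersection is independent over $\mathbb F_p[\mathcal G]$. ∎
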